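\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\rn{\mathbb R^n}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}

\begin{document}

\title[Nonlocal Orlicz energies of arbitrary order]{On the modulus of continuity of functions with finite nonlocal Orlicz energy of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal modulus of continuity, and the optimal modulus of smoothness of every order, are determined for Orlicz-Sobolev type spaces defined by an arbitrary measure on higher-order differences and directional derivatives. The measure may be singular, and both the order and the Young function may vary with the increment. The only structural assumption is a uniform $\Delta_2$-condition, which cannot be omitted. In particular, linear growth is allowed. The constants depend neither on the measure nor on the dimension. For doubling Young functions, the sharp moduli of the fractional Orlicz-Sobolev spaces of all orders are special cases. The proof rests on a representation formula whose kernels are supported in a half-space.
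\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a Young function, let $s\in(0,1)$, and write $\Delta_hu(x)=u(x+h)-u(x)$. The fractional Orlicz-Sobolev space $V^{s,A}(\rn)$, introduced in \cite{FBS}, is built on the energy
\begin{equation}\label{gag}
\int_{\rn}\int_{\rn}A\Big(\frac{|\Delta_hu(x)|}{|h|^s}\Big)\frac{dx\,dh}{|h|^n}.
\end{equation}
For non-integer $s>1$, the energy of order $s-[s]$ is applied to $\nabla^{[s]}u$. Alberico, Cianchi, Pick and Slav\'ikov\'a \cite{ACPS} characterized the embeddings of these spaces into spaces of uniformly continuous functions, the derivatives of $u$ being required to decay at infinity if $s>1$. For $1<s<n+1$, their optimal modulus of continuity is equivalent to
\begin{equation}\label{acps}
\|\rho^{-1+\frac sn}\|_{L^{\widetilde A}(0,r^n)}+r\,\|\rho^{-1+\frac{s-1}n}\|_{L^{\widetilde A}(r^n,\infty)},
\end{equation}
where $\widetilde A$ is the Young conjugate of $A$. For $s<1$ it is equivalent to the first addend. The integer-order counterparts are in \cite{Ci,CR}, and Campanato targets were later treated in \cite{ACPS2}.

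In this paper the same problem is solved for energies of the form
\begin{equation}\label{J}
J(u)=\int_X\int_{\rn}A_\alpha\big(|L_\alpha u(x)|\big)\,dx\,d\mu(\alpha).
\end{equation}
Here, $\mu$ is an arbitrary measure, and each $L_\alpha$ is a difference $\Delta_h^k$ or a directional derivative $(h\cdot\nabla)^k$. The increment $h$, the order $k\le m$, and the Young function $A_\alpha$ all depend on $\alpha$. No symmetry, homogeneity, ellipticity or absolute continuity is assumed. We only ask that the $A_\alpha$ satisfy the $\Delta_2$-condition uniformly.

Theorem \ref{main} gives, for every $z\in\rn$ and every integer $l\ge0$, the best bound for $\|\Delta_z^lu\|_{L^\infty}$ in terms of $J(u)$, up to a factor independent of $\mu$ and $n$. The case $l=1$ is the modulus of continuity. If $A_\alpha(t)=t^p$ with $1\le p<\infty$, the best constant in the inequality $\|\Delta_z^lu\|_{L^\infty}\le C\,J(u)^{1/p}$ is equivalent to the Lorentz norm
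\begin{equation}\label{lorentz}
\bigg\|\frac{|1-e^{2\pi iz\cdot\xi}|^l}{\psi(\xi)^{1/p}}\bigg\|_{L^{p,p'}(\rn)},
\end{equation}
where $\psi$ is the $\mu$-integral of the $p$-th power of the modulus of the symbol of $L_\alpha$. For $p=2$ this is Plancherel's theorem. For $p=1$ it extends to arbitrary measures the classical embedding into $L^\infty$ of functions with $\partial_i^{k_i}u\in L^1$ and $\sum_i1/k_i=1$; see \cite{BIN,Ko} for anisotropic embeddings. For the fractional Orlicz-Sobolev energies our formula reduces to \eqref{acps}.

For those particular energies, \cite{ACPS} needs no $\Delta_2$-condition, and that part of its results is not covered here. In the generality of \eqref{J} the condition is indispensable: without it, energies with equivalent symbols can have different continuity properties (Example \ref{ex3}). Nor can the $L_\alpha$ be replaced by general operators (Remark \ref{rem}).

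Earlier results for general kernels mostly concern order at most one. Besides the lemma of Garsia, Rodemich and Rumsey \cite{GRR}, we mention the embeddings into Orlicz spaces of \cite{Fo,AJ}, and those for radial nonlocal gradients of \cite{BMS}. In linear regularity theory, hypotheses on the symbol alone are used in \cite{GR}. We are not aware of a sharp continuity theorem for general kernels of higher order.

The difficulty of the problem lies in the orders $m\ge2$, where truncation of $u$ is not available. The iteration used in \cite{ACPS} is ruled out as well, since $J$ does not control mixed differences. For linear growth, this already happens for derivatives \cite{Or}. Moreover, the symbol can be too irregular for the usual Littlewood-Paley theory.

We construct instead an approximate identity adapted to $J$, as an infinite convolution product of averages of one-dimensional kernels. Their increments are chosen by a greedy procedure, related to the use of dissociated sets in \cite{Ch}. It exploits the behavior of the sublevel sets of the symbol under addition, an idea going back to \cite{Ha}. All factors are supported in one half-space. The resulting kernels are continuous, and therefore vanish at the origin. This makes them summable over the scales even when the $A_\alpha$ grow linearly. The device stands in for the horn-shaped supports of \cite{BIN}, and plays the role that cancellation conditions have in \cite{BVS,Ra}.

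Section \ref{s2} deals with Young functions and defines the optimal moduli, and Section \ref{s3} introduces the function spaces. The results are stated in Section \ref{s4} and proved in Section \ref{s5}.

\section{Young functions and symbols}\label{s2}

A \emph{Young function} is a convex, left-continuous function $A\colon[0,\infty)\to[0,\infty]$ which vanishes at $0$ and is not constant in $(0,\infty)$. We say that $A$ has \emph{exponent} $q\ge1$ if $A(\lambda t)\le\lambda^qA(t)$ for $\lambda\ge1$ and $t\ge0$. The existence of such a $q$ is the $\Delta_2$-condition. In this case $A$ is an increasing homeomorphism of $[0,\infty)$, and
\begin{equation}\label{growth}
\min\{\lambda,\lambda^q\}A(t)\le A(\lambda t)\le\max\{\lambda,\lambda^q\}A(t)\qquad\text{for $\lambda,t\ge0$.}
\end{equation}
Since $A(t)/t$ is non-decreasing,
\begin{equation}\label{young}
\tfrac ba\,A(a)\le A(a)+A(b)\qquad\text{for $a>0$, $b\ge0$.}
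\end{equation}

\begin{lemma}\label{overlap}
Let $A$ have exponent $q$, and let $(b_j)_{j\in\Z}$ be nonnegative and finitely supported. If $0\le G_j\le1$ and $\int_{\rn}G_j\le2^j$, then
$$\int_{\rn}A\Big(\sum_jb_jG_j\Big)dx\le c(q)\sum_j2^jA(b_j).$$
\end{lemma}

\begin{proof}
Let $f=\sum_jb_j\chi_{(0,2^j)}$, a non-increasing function. If $|E|=\rho$, then $\int_E\sum_jb_jG_j\le\sum_jb_j\min\{\rho,2^j\}=\int_0^\rho f$. By the Hardy-Littlewood-P\'olya principle \cite[Chapter 2]{BS}, the integral in the statement is at most $\int_0^\infty A(f)=\sum_j2^{j-1}A(\sum_{i\ge j}b_i)$. Now $\sum_{i\ge j}b_i\le c\max_{i\ge j}2^{(i-j)/(2q)}b_i$, whence $A(\sum_{i\ge j}b_i)\le c\sum_{i\ge j}2^{(i-j)/2}A(b_i)$. It remains to interchange the sums.
\end{proof}

The following data are fixed from now on: numbers $m\in\N$ and $q\ge1$, a $\sigma$-finite measure space $(X,\mu)$, a measurable set $X_0\subset X$, and, depending measurably on $\alpha\in X$, a vector $h_\alpha\in\rn\setminus\{0\}$, an integer $k_\alpha\in\{1,\dots,m\}$ and a Young function $A_\alpha$ with exponent $q$. With $e(\vartheta)=\exp(2\pi i\vartheta)$, set
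\begin{align*}
L_\alpha&=\Delta_{h_\alpha}^{k_\alpha},&\delta_\alpha(\xi)&=|1-e(h_\alpha\cdot\xi)|&&\text{if $\alpha\notin X_0$,}\\
L_\alpha&=(h_\alpha\cdot\nabla)^{k_\alpha},&\delta_\alpha(\xi)&=2\pi|h_\alpha\cdot\xi|&&\text{if $\alpha\in X_0$.}
\end{align*}
The subscript $\alpha$ will often be dropped. For measurable $g\ge0$ on $X$, let $I(g)=\int_XA_\alpha(g(\alpha))\,d\mu(\alpha)$. We assume the L\'evy condition
\begin{equation}\label{levy}
I\Big(\sup_{|\xi|\le1}\delta(\xi)^k\Big)<\infty,
\end{equation}
which ensures that test functions have finite energy. The \emph{symbol} of $J$ is
$$\Psi(\xi,t)=I\big(t\,\delta(\xi)^k\big)\qquad\text{for $\xi\in\rn$, $t\ge0$.}$$
It is finite, continuous and even in $\xi$, vanishes at $\xi=0$, and obeys \eqref{growth} in $t$. Since $\delta_\alpha$ is subadditive, convexity yields
\begin{equation}\label{sum}
\Psi(\xi_1+\dots+\xi_N,t)\le\max_i\Psi(\xi_i,N^mt)\le N^{mq}\max_i\Psi(\xi_i,t).
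\end{equation}

Call a number $a\ge0$ \emph{admissible} for $\alpha$ if either $a$ is an integer or $\alpha\in X_0$. Three elementary facts will be used.
\begin{itemize}
\item[(P1)] If $a$ is admissible, then $|1-e(ah\cdot\xi)|\le a\,\delta(\xi)$.
\item[(P2)] If $e(\vartheta)\ne1$, there is an integer $1\le M\le5/|1-e(\vartheta)|$ with $|1-e(M\vartheta)|\ge1$. If $\delta(\xi)>0$, there is an admissible $M\le5/\delta(\xi)$ with $|1-e(Mh\cdot\xi)|\ge1$.
\item[(P3)] If $M$ is admissible and $u$ is smooth, then $\Delta_{Mh}^ku(x)$ is the integral of $L_\alpha u(x+\cdot)$ against a positive measure of mass $M^k$, carried by the points $ah$ with $a\le kM$ admissible.
\end{itemize}
In (P2), take $M=\lceil1/(4\operatorname{dist}(\vartheta,\Z))\rceil$, or $M=1/(2|h\cdot\xi|)$ if $\alpha\in X_0$. Property (P3) follows by iterating the case $k=1$.

Given $z\ne0$ and an integer $l\ge0$, let $\Theta(\xi)=|1-e(z\cdot\xi)|^l$, with $\Theta\equiv1$ if $l=0$. For $\rho>0$ and $t\ge0$, define
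\begin{equation}\label{W}
W(\rho,t)=\inf\Big\{\lambda>0:\ \big|\{\xi:\ \Theta(\xi)>0,\ \Psi(\xi,t/\Theta(\xi))\le\lambda\}\big|\ge1/\rho\Big\}.
\end{equation}
Thus $W(\rho,t)$ is the increasing rearrangement of $\Psi(\cdot,t/\Theta)$, evaluated at $1/\rho$. It is non-increasing in $\rho$, and $W(\rho,t)/t$ is non-decreasing in $t$. Let $\widetilde W(\rho,\tau)=\sup_{t\ge0}(\tau t-W(\rho,t))$, and
\begin{equation}\label{sigma}
\sigma_l(z)=\inf\bigg\{\lambda>0:\ \int_0^\infty\widetilde W\Big(\rho,\frac1{\lambda\rho}\Big)\,d\rho\le1\bigg\}\in[0,\infty].
\end{equation}

\begin{proposition}\label{dual}
One has that $S/4\le\sigma_l(z)\le2S$, where
$$S=\sup\Big\{\sum_{j\in\Z}\tau_j:\ \tau_j\ge0\text{ finitely supported},\ \sum_{j\in\Z}2^jW(2^j,\tau_j)\le1\Big\}.$$
\end{proposition}

\begin{proof}
Let $Z(\lambda)=\sum_j2^j\widetilde W(2^j,2^{-j}/\lambda)$. Since $\widetilde W$ is non-decreasing in both variables, the integral in \eqref{sigma} lies between $Z(2\lambda)$ and $Z(\lambda/2)$. Also, $Z(\lambda)$ is the supremum of $\lambda^{-1}\sum_j\tau_j-\mathcal E$ over all finitely supported sequences, where $\mathcal E=\sum_j2^jW(2^j,\tau_j)$. Hence $Z(\lambda)\le1$ implies $S\le2\lambda$. Conversely, the monotonicity of $W(\rho,t)/t$ gives $\sum_j\tau_j\le S\max\{1,\mathcal E\}$, so that $Z(\lambda)\le1$ for $\lambda>S$.
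\end{proof}

\section{Function spaces}\label{s3}

\subsection{Energy spaces}
For smooth $u$, the energy $J(u)$ is given by \eqref{J}. For $u\in L^1_{\rm loc}(\rn)$ we set $J(u)=\sup_{\varepsilon>0}J(u_\varepsilon)$, where $u_\varepsilon$ is a standard mollification. By Jensen's inequality and Fatou's lemma, this agrees with \eqref{J} if $u$ is smooth or $X_0=\emptyset$. The space $V^J(\rn)=\{u:J(u)<\infty\}$ carries the seminorm
$$|u|_J=\inf\{\lambda>0:\ J(u/\lambda)\le1\}.$$
As in \cite{ACPS}, a normalization is needed to exclude polynomials. We say that $w$ \emph{decays} if $|\{|w|>t\}|<\infty$ for all $t>0$. By $V^J_d(\rn)$ we denote the set of those $u\in V^J(\rn)$ such that $\Delta_zu$ decays for every $z$.

\subsection{Spaces of continuous functions and Lorentz spaces}
A \emph{modulus of continuity} is a non-decreasing function $\omega\colon(0,\infty)\to(0,\infty)$ which tends to $0$ at $0$. The space $\mathcal C^{\omega(\cdot)}(\rn)$ is defined by the seminorm $\sup_{x\ne y}|u(x)-u(y)|/\omega(|x-y|)$. For $1\le p<\infty$ and $1/p+1/p'=1$, we write $\|G\|_{L^{p,p'}}$ for the norm of $t^{1/p}G^*(t)$ in $L^{p'}(dt/t)$, where $G^*$ is the decreasing rearrangement of $G$. If $p>1$, this is equivalent to an absolutely continuous Banach function norm \cite[Chapter 4]{BS}.

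\section{Main results}\label{s4}

\begin{theorem}{\rm\bf[Optimal moduli of all orders]}\label{main}
Let $J$ be an energy of the form \eqref{J}, with data as in Section \ref{s2}. Let $l\ge0$ be an integer and let $z\in\rn\setminus\{0\}$. There is a constant $c$, depending only on $m$, $l$ and $q$, with the following properties.

{\rm(i)} If $\sigma_l(z)<\infty$, then
\begin{equation}\label{ineq}
\|\Delta_z^lu\|_{L^\infty(\rn)}\le c\,\sigma_l(z)\,|u|_J
\end{equation}
for every $u\in V^J(\rn)$ such that $\Delta_z^lu$ decays.

{\rm(ii)} The bound is sharp. Whether $\sigma_l(z)$ is finite or not,
$$\sigma_l(z)\le c\,\sup\big\{|\Delta_z^lu(0)|:\ u\in C^\infty(\rn),\ u(x)\to0\text{ as }|x|\to\infty,\ J(u)\le1\big\}.$$
\end{theorem}

\begin{corollary}{\rm\bf[Uniform continuity]}\label{cor1}
Let $\omega$ be a modulus of continuity. The embedding $V^J_d(\rn)\to\mathcal C^{\omega(\cdot)}(\rn)$ holds if and only if $\sup_{z\ne0}\sigma_1(z)/\omega(|z|)<\infty$.
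\end{corollary}

\begin{corollary}{\rm\bf[Power type energies]}\label{cor2}
Let $A_\alpha(t)=t^p$ with $1\le p<\infty$, and let $\psi=\Psi(\cdot,1)$. Then the best constant in \eqref{ineq} is equivalent to \eqref{lorentz}, up to factors depending only on $m$, $l$ and $p$. If $p>1$, then $V^J_d(\rn)$ is embedded into some space $\mathcal C^{\omega(\cdot)}(\rn)$ if and only if
\begin{equation}\label{crit}
\min\{1,|\xi|\}\,\psi(\xi)^{-1/p}\in L^{p,p'}(\rn),
\end{equation}
and the optimal modulus is $\omega(r)=\|\min\{1,r|\xi|\}\,\psi(\xi)^{-1/p}\|_{L^{p,p'}}$.
\end{corollary}

\begin{remark}\label{rem}
Both parts of Theorem \ref{main} fail for general operators $L_\alpha$. Let $n=2$, $p=1$ and $l=0$. The energy $\int|\partial_1^2u+\partial_2^2u|$ does not control $\|u\|_{L^\infty}$, although $|\xi|^{-2}\in L^{1,\infty}$. The energy $\int|\partial_1\partial_2u|$ does control it, although $|\xi_1\xi_2|^{-1}\notin L^{1,\infty}$.
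\end{remark}

In the examples below, the constants in $\approx$ may depend on all the fixed parameters.

\begin{example}{\bf[Anisotropic and isotropic Orlicz-Sobolev spaces]}\label{ex1}
Let $A_1,\dots,A_n$ have exponent $q$, let $s_1,\dots,s_n>0$, and let $\mathbf e_1,\dots,\mathbf e_n$ be the coordinate vectors. Consider $J=\sum_iJ_i$, where $J_i(u)=\int A_i(|\partial_i^{s_i}u|)\,dx$ if $s_i\in\N$, and
$$J_i(u)=\int_0^\infty\int_{\rn}A_i\big(\varrho^{-s_i}|\Delta_{\varrho\mathbf e_i}^{[s_i]+1}u|\big)\,dx\,\frac{d\varrho}\varrho$$
otherwise. Then $\Psi(\xi,t)\approx\sum_iA_i(t|\xi_i|^{s_i})$. Let $z=r\mathbf e_1$ and $\nu=\min\{1,l/s_1\}$, and define $s$, $A$ and $B$ by
$$\frac ns=\sum_i\frac1{s_i},\qquad A^{-1}=\prod_i(A_i^{-1})^{\frac s{ns_i}},\qquad B^{-1}=(A^{-1})^{1-\nu}(A_1^{-1})^\nu.$$
The set $\{\Psi(\cdot,a)\le\lambda\}$ is comparable to a box with sides $(A_i^{-1}(\lambda)/a)^{1/s_i}$ and volume $(A^{-1}(\lambda)/a)^{n/s}$. On a fixed portion of this box, $\Theta$ is comparable to its supremum over the box. Maximizing $a\sup\Theta$ over the boxes of volume at least $1/\rho$ gives
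$$W(\rho,t)\approx A\big(t\rho^{-\frac sn}\big)+B\big(t\,r^{-\nu s_1}\rho^{-(1-\nu)\frac sn}\big).$$
If $A_i=A$ and $s_i=s$ for all $i$, then
$$\sigma_l(z)\approx\big\|\rho^{-1+\frac sn}\min\{1,r\rho^{-\frac1n}\}^{\min\{l,s\}}\big\|_{L^{\widetilde A}(0,\infty)}.$$
The same formula holds for the energy \eqref{gag} with $\Delta_h^{[s]+1}$ in place of $\Delta_h$, whose symbol is also equivalent to $A(t|\xi|^s)$. For $l=1<s$ it is \eqref{acps}. For $s<1=l$ the contribution of $(r^n,\infty)$ is dominated by that of $(0,r^n)$, thanks to the $\Delta_2$-condition, and the first addend of \eqref{acps} remains.
\end{example}

\begin{example}{\bf[Lacunary increments]}\label{ex2}
Let $n=1$, $1<p<\infty$, $0<s<k$, $b_j=2^{2^j}$, and
$$J(u)=\sum_{j\ge1}b_j^{sp}\,\|\Delta^k_{1/b_j}u\|_{L^p}^p+\int_1^\infty\|\Delta_hu\|_{L^p}^p\,\frac{dh}{h^{3/2}}.$$
The last term only serves to make the function in \eqref{crit} bounded. If $s\le k/2$, then $\psi$ is bounded on $\bigcup_j[b_j,b_j+1]$, and \eqref{crit} fails. Let $s>k/2$. For large $\tau$, and up to constant factors in $\tau$, the condition $\psi(\xi)\le\tau^p$ means that $\operatorname{dist}(\xi,b_i\Z)\le\tau^{1/k}b_i^{1-s/k}$ for all $i$. Counting intervals, for $b_{j-1}^s\le\tau\le b_j^s$ we find
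$$|\{\psi\le\tau^p\}|\approx\tau^{\frac1k}b_j^{1-\frac sk}\prod_{i>j}\max\Big\{1,\tau^{\frac1k}b_i^{\frac12-\frac sk}\Big\}.$$
The logarithm of the right-hand side is convex in $\log\tau$ on this interval, so it suffices to examine $\tau=b_j^s$. Thus \eqref{crit} holds if and only if
$$s>\frac k2\qquad\text{and}\qquad sp>1+\sum_{i\ge1}\Big(\frac sk-2^i\Big(\frac sk-\frac12\Big)\Big)_+.$$
Unlike the classical condition $sp>1$, this one depends on the order of the differences.
\end{example}

\begin{example}{\bf[Failure without the $\Delta_2$-condition]}\label{ex3}
Let $n=1$ and $L_h=\Delta_h$ for $h\in(0,1]$. Let $A_h(t)=0$ if $t\le\phi(h)=1/(1+\log\frac1h)$, and $A_h(t)=\infty$ otherwise. Let $J_1$ correspond to Lebesgue measure, and $J_2$ to the counting measure on $\{2^{-j}:j\ge0\}$. Both symbols vanish up to a value of $t$ comparable to $1/\log(1+|\xi|)$, and are infinite beyond it. Hence they are equivalent.

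If $J_1(u)\le1$, then $\|\Delta_hu\|_{L^\infty}\le\phi(h)$ for $h\in(0,1]$. On the other hand, let $u_N(x)=\sum_{i=1}^Ni^{-1}\cos(2^{i+1}\pi x)$. Then
$$|\Delta_{2^{-j}}u_N|\le2\pi\sum_{i<j}\frac{2^{i-j}}i\le c\,\phi(2^{-j}),\qquad u_N(0)-u_N(\tfrac13)=\frac32\sum_{i=1}^N\frac1i.$$
Multiplication by a sufficiently wide cutoff function preserves both properties, with a larger absolute constant $c$. Thus $J_2$ admits no modulus of continuity, even on $C_0^\infty(\R)$.
\end{example}

\section{Proofs of the main results}\label{s5}

Throughout, $z$ and $l$ are fixed, $D=\Delta_z^l$, and $c$ denotes constants depending only on $m$, $l$ and $q$. By Proposition \ref{dual}, we may work with $S$ instead of $\sigma_l(z)$.

\subsection{Proof of Theorem \ref{main}, Part (ii)}
Let $(\tau_j)$ be as in the definition of $S$. We only consider the finitely many $j$ with $\tau_j>0$. Choose $\lambda_j>W(2^j,\tau_j)$ such that $\sum_j2^j\lambda_j\le2$.

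Fix $j$. There is a bounded set $E$ with $|E|\ge2^{-j-1}$ on which $\Psi(\xi,\tau_j/\Theta(\xi))\le\lambda_j$. Let $\theta=\sup_{\xi\in E}|1-e(z\cdot\xi)|>0$ and $t=\tau_j\theta^{-l}$, so that $\Psi(\cdot,t)\le\lambda_j$ on $E$. Pick $\xi_0\in E$ with $|1-e(z\cdot\xi_0)|\ge\theta/2$. The points $e(z\cdot\xi)$, with $\xi\in E$, lie in an arc of length at most $\pi\theta$. Hence, given $\varepsilon\in(0,1)$, there is a set $E'\subset E$ with $|E'|\ge\varepsilon|E|/5$ such that $|1-e(z\cdot(\xi-\xi'))|\le\varepsilon\theta$ for $\xi,\xi'\in E'$. Define
$$F_j(x)=\Big|\fint_{E'}e(x\cdot\xi)\,d\xi\Big|^2,\qquad v(x)=e(x\cdot\xi_0)F_j(x)^{m+1}.$$
The function $v$ is an average of characters with frequencies $\xi_0+\eta$, where $|1-e(z\cdot\eta)|\le(m+1)\varepsilon\theta$. So $Dv(0)$ is an average of the numbers $(e(z\cdot(\xi_0+\eta))-1)^l$. If $\varepsilon=\varepsilon(m,l)$ is small enough, then $|Dv(0)|\ge\frac12(\theta/2)^l$. For a suitable $\zeta$ with $|\zeta|=1$, the function $u_j=t\operatorname{Re}(\zeta v)$ therefore satisfies $Du_j(0)\ge2^{-l-1}\tau_j$. Moreover, $0\le F_j\le1$ and, by Plancherel's theorem, $\int F_j=1/|E'|\le c2^j$.

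Define $\bar\delta=\bar\delta_\alpha$ by $\bar\delta^k=\delta(\xi_0)^k+\fint_{E'}\delta(\xi)^k\,d\xi$. By H\"older's inequality, the differences (or derivatives) of order $i\le k$ along $h$ of $F_j$ and of $e(x\cdot\xi_0)$ are bounded by $(2\bar\delta)^i$. Expand $L_\alpha v$ by the Leibniz rule. In each term at least one of the $m+1$ factors $F_j$ is only translated. Hence
$$|L_\alpha u_j(x)|\le c\,b_j(\alpha)\sum_{a=0}^mF_j(x+ah_\alpha),\qquad\text{where } b_j=t\bar\delta^k.$$
Jensen's inequality gives $I(b_j)\le2^q\lambda_j$. Let $u=\sum_ju_j$, a smooth function which tends to $0$ at infinity. Lemma \ref{overlap}, applied for each $\alpha$, yields $J(u)\le c\sum_j2^jI(b_j)\le c$. Since $Du(0)\ge2^{-l-1}\sum_j\tau_j$, Part (ii) follows on dividing $u$ by a constant. \qed

\subsection{A scale of frequency sets}
Until the end of the proof of Part (i), assume that $S<\infty$ and fix $T>S$.

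\begin{lemma}\label{scale}
There exist positive numbers $\tau_j,\beta_j$, $j\in\Z$, such that, on setting
$$t_j=\beta_j\tau_j,\qquad\lambda_j=2^{-j}\tau_j/T,\qquad\Gamma_j=\{\xi:\Psi(\xi,t_j)\le\lambda_j\},$$
one has that
\begin{gather}
\sum_j\tau_j\le cT,\qquad1\le\beta_j\le\beta_{j+1}\le2^{m+1}\beta_j,\label{s1}\\
\frac{\Psi(\xi,t_j)}{\lambda_j}\le2^{-\frac12}\,\frac{\Psi(\xi,t_{j+1})}{\lambda_{j+1}}\qquad\text{for $\xi\in\rn$,}\label{nest}\\
|\Gamma_j|\le2^{1-j},\qquad\Theta\le c/\beta_j\quad\text{on $\Gamma_j$.}\label{size}
\end{gather}
\end{lemma}

\begin{proof}
The numbers $t\ge0$ with $2^jW(2^j,t)\le t/T$ form an interval with endpoints $0$ and $b_j$, say. If $\sum_jb_j>T$, we could pick finitely many of them, one for each $j$, with sum $T$. This contradicts $T>S$. Thus $\sum_jb_j\le T$. Let $\varepsilon=1/(2q+2)$ and
$$\tau_j=\sum_{i\in\Z}2^{-\varepsilon|i-j|}b_i+2^{-\varepsilon|j|}T.$$
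Then $\sum_j\tau_j\le cT$ and $2^{-\varepsilon}\le\tau_{j+1}/\tau_j\le2^\varepsilon$. For every non-decreasing sequence $(\beta_j)$ we have $t_j\le2^\varepsilon t_{j+1}$ and $\lambda_j\ge2^{1-\varepsilon}\lambda_{j+1}$, whence \eqref{nest}. Since $\tau_j>b_j$, the set $E_j=\{\xi:\Theta(\xi)>0,\ \Psi(\xi,\tau_j/\Theta(\xi))\le\lambda_j\}$ has measure at most $2^{-j}$.

Write $\Gamma_j(\beta)=\{\Psi(\cdot,\beta\tau_j)\le\lambda_j\}$. We claim that
\begin{equation}\label{transl}
\text{if $\Theta(\xi_0)\ge2^{m+l}/\beta$ for some $\xi_0\in\Gamma_j(\beta)$, then $|\Gamma_j(\beta)|\le2^{1-j}$.}
\end{equation}
Indeed, let $\xi\in\Gamma_j(\beta)$. At one of the points $\xi$ and $\xi+\xi_0$ we have $\Theta\ge2^{-l}\Theta(\xi_0)\ge2^m/\beta$. By \eqref{sum}, that point belongs to $E_j$. Hence $\Gamma_j(\beta)\subset E_j\cup(E_j-\xi_0)$.

Fix $\xi_0$ with $\Theta(\xi_0)\ge1$. As $j\to-\infty$, $\tau_j$ stays bounded and $\lambda_j\to\infty$. So there is $j_0$ such that $\xi_0\in\Gamma_j(2^{m+l})$ for $j\le j_0$. Put $\beta_j=2^{m+l}$ for these $j$. By \eqref{transl} and the bound $\Theta\le2^l$, property \eqref{size} holds for $j\le j_0$, with $c=2^{2m+2l+1}$.

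We continue by induction, keeping this value of $c$. If $|\Gamma_{j+1}(\beta_j)|\le2^{-j}$, put $\beta_{j+1}=\beta_j$. Then \eqref{size} persists, since $\Gamma_{j+1}\subset\Gamma_j$. Otherwise, put $\beta_{j+1}=2^{m+1}\beta_j$. By \eqref{transl}, $\Theta<2^{m+l}/\beta_j\le c/\beta_{j+1}$ on $\Gamma_{j+1}(\beta_j)$, and hence on $\Gamma_{j+1}$. Moreover $t_{j+1}\ge2^mt_j$, so that $2\Gamma_{j+1}\subset\Gamma_j$ by \eqref{sum}. Thus $|\Gamma_{j+1}|\le|\Gamma_j|/2$.
\end{proof}

The sets $\Gamma_j$ are neighborhoods of $0$, and increase to $\rn$ as $j\to-\infty$. For each $j$, we split $\rn$ into the shells
$$\Sigma_{j,0}=\Gamma_j,\qquad\Sigma_{j,i}=\Gamma_{j-i}\setminus\Gamma_{j-i+1}\quad\text{for $i\ge1$.}$$
Let $\gamma=1/(4mq)$ and, with suprema over integers $b\ge0$,
\begin{gather*}
d_j(x)=\fint_{\Gamma_j}|1-e(x\cdot\xi)|\,d\xi,\qquad\|x\|_j=\sup_{b}2^{\gamma b}d_{j+b}(x),\\
R_j(\alpha)=\sup_{b}2^{\gamma b}\fint_{\Gamma_{j+b}}\delta_\alpha(\xi)\,d\xi.
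\end{gather*}
The function $\|\cdot\|_j$ is subadditive and lower semicontinuous, and $\|\cdot\|_{j+1}\le\|\cdot\|_j$. Since $\Gamma_j$ contains a ball, $d_j(x)$ is bounded below by a positive multiple, depending on $j$, of $\min\{1,|x|\}$. By the Riemann-Lebesgue lemma, the sets $\{d_j\le1/2\}$ are bounded. Hence, for any constant $C$, the sets $\{\|\cdot\|_j\le C\}$ are compact, and they shrink to the origin as $j\to-\infty$. By (P1),
\begin{equation}\label{mult}
\|ah_\alpha\|_j\le aR_j(\alpha)\qquad\text{if $a$ is admissible.}
\end{equation}
Finally, Jensen's inequality and \eqref{nest} give
\begin{equation}\label{IR}
I(t_jR_j^k)\le\sum_{b\ge0}2^{\gamma bmq}\fint_{\Gamma_{j+b}}\Psi(\xi,t_j)\,d\xi\le\sum_{b\ge0}2^{\frac b4-\frac b2}\lambda_j\le c\lambda_j.
\end{equation}

\subsection{One-sided approximate identities}
Replacing $z$ by $-z$, or $h_\alpha$ by $-h_\alpha$, affects neither side of \eqref{ineq}. We may thus assume that $z$ and all the $h_\alpha$ lie in the half-space $H=\{x_1\ge0\}$.

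A finite signed measure $\kappa$ with compact support acts by $\kappa u(x)=\int u(x+y)\,d\kappa(y)$. Its total variation is $\|\kappa\|$, and $\widehat\kappa(\xi)=\int e(y\cdot\xi)\,d\kappa(y)$. Products of measures are convolutions, and integrable functions are regarded as measures. For a polynomial $Q(\zeta)=\sum_ac_a\zeta^a$, let $\|Q\|=\sum_a|c_a|$, and let $Q[y]$ be the measure with mass $c_a$ at the point $ay$.

\begin{lemma}\label{poly}
For $0<\varepsilon\le1/4$ there is a real polynomial $Q$, of degree at most $c\varepsilon^{-2}$, such that $\|Q\|\le1+\varepsilon$, and $|Q(\zeta)|\le1/2$ if $|\zeta|=1$ and $|1-\zeta|\ge\varepsilon$. Moreover, for $k\le m$, $1-Q=(\zeta-1)^kQ_k$ for a polynomial $Q_k$ with $\|Q_k\|\le c\varepsilon^{-2m}$.
\end{lemma}

\begin{proof}
Let $N=\lceil8/\varepsilon\rceil$, let $L\ge N$ be an integer, and set
$$Q(\zeta)=\frac1N\sum_{a=0}^{N-1}\zeta^a+\sum_{b=0}^{m-1}c_b\zeta^{bL}.$$
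The first term is at most $1/4$ in modulus for the relevant $\zeta$. The polynomial $1-Q$ vanishes to order $m$ at $1$ provided that $\sum_bc_b=0$ and $\sum_bc_bb^i=-\frac1N\sum_a(a/L)^i$ for $1\le i<m$. This Vandermonde system has a solution with $\sum_b|c_b|\le cN/L$, which is at most $\varepsilon$ for some $L\le c\varepsilon^{-2}$. Each division by $\zeta-1$ multiplies the norm by at most the degree.
\end{proof}

\begin{lemma}\label{approx}
There is a constant $c_0=c_0(m,q)$ with the following property. For each $j\in\Z$ there exists a continuous function $P_j$, supported in $B_j=H\cap\{\|\cdot\|_j\le c_0\}$, such that $\int P_j=1$, $\|P_j\|_{L^1}\le3$, and
\begin{equation}\label{decay}
\int_{\Sigma_{j,i}}|\widehat P_j|\,d\xi\le c\,2^{-j}2^{-i^2/2}\qquad\text{for $i\ge0$.}
\end{equation}
Moreover, let $u$ be smooth, let $\Lambda$ be a finite signed measure with compact support, and let $g\ge0$ be measurable on $X$. Assume that $|\Lambda\kappa L_\alpha u(0)|\le g(\alpha)$ for every $\alpha$ and every $\kappa$ supported in $B_j$ with $\|\kappa\|\le1$. Then
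\begin{equation}\label{jackson}
|\Lambda(u-P_ju)(0)|\le c\,t_j\big(1+I(g)/\lambda_j\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: increments which detect one frequency.}
Let $i\ge1$, $\xi\in\Sigma_{j,i}$ and $t=2^{-(i-1)/(2q)}t_j$. By \eqref{nest}, $\Psi(\xi,t_j)>2^{(i-1)/2}\lambda_j$, and hence $\Psi(\xi,t)>\lambda_j$. Consider the probability measure
$$d\pi^0(\alpha)=\frac{A_\alpha(t\,\delta_\alpha(\xi)^k)}{\Psi(\xi,t)}\,d\mu(\alpha).$$
It is carried by $\{\delta_\alpha(\xi)>0\}$. On this set, let $M=M_\alpha$ be given by (P2), and let $y_\alpha=M_\alpha h_\alpha$. For any measurable $g\ge0$, inequality \eqref{young} with $a=t\,\delta(\xi)^k$ and $b=g$ yields
$$\int M^kg\,d\pi^0\le5^mt\,\big(1+I(g)/\lambda_j\big).$$
With $g=t_jR_j^k$ and \eqref{IR}, this gives $\int(MR_j)^k\,d\pi^0\le c2^{-i/(2q)}$. Condition $\pi^0$ on the set, of probability at least $1/2$, where the integrand is at most twice this bound. We obtain a probability measure $\pi\le2\pi^0$ such that
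\begin{gather}
|1-e(y_\alpha\cdot\xi)|\ge1\quad\text{and}\quad M_\alpha R_j(\alpha)\le c2^{-\gamma i}\qquad\text{for $\pi$-a.e. $\alpha$,}\label{pi1}\\
\int M^kg\,d\pi\le c2^{-\gamma i}\,t_j\big(1+I(g)/\lambda_j\big)\qquad\text{for every $g\ge0$.}\label{pi2}
\end{gather}
The function $f_\xi(\eta)=\int|1-e(y_\alpha\cdot\eta)|\,d\pi(\alpha)$ is continuous, even and subadditive, and $f_\xi(\xi)\ge1$.

\emph{Step 2: a few frequencies account for most of a shell.}
Let $N=N_i=(i+1)^2$ and $U_0=\Sigma_{j,i}$. For $b=1,\dots,N$, as long as $U_{b-1}\ne\emptyset$, choose $\xi_b\in U_{b-1}$ and set
$$U_b=\{\eta\in U_{b-1}:\ f_{\xi_b}(\eta)\le1/(2N)\}.$$
Call $U$ the last set obtained. We claim that
\begin{equation}\label{left}
|U|\le c\,2^{-N}N^{2mq}\,2^{i-j}.
\end{equation}
We may assume that $U=U_N\ne\emptyset$. The $2^N$ sets $U+\sum_b\epsilon_b\xi_b$, with $\epsilon_b\in\{0,1\}$, are pairwise disjoint. Indeed, suppose that two of them meet, and let $b$ be the first index where their coefficients differ. Then $\xi_b$ is a sum of at most $N+1$ elements of $U_b\cup(-U_b)$. Hence $f_{\xi_b}(\xi_b)\le(N+1)/(2N)<1$, a contradiction. By \eqref{sum} and \eqref{nest}, all these sets lie in $\Gamma_{j-i-a}$ as soon as $2^{a/2}\ge(N+1)^{mq}$. Thus \eqref{left} follows from \eqref{size}.

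\emph{Step 3: the factors.}
Let $Q$ be given by Lemma \ref{poly} with $\varepsilon=1/(32N^4)$. To each $\xi_b$ attach the measure $\nu=\int Q[y_\alpha]\,d\pi(\alpha)$, with $\pi$ and $y_\alpha$ from Step 1. It has mass $1$, and $\|\nu\|\le1+\varepsilon$. If $f_{\xi_b}(\eta)>1/(2N)$, then $|1-e(y_\alpha\cdot\eta)|\ge\varepsilon$ with probability at least $1/(8N)$, and so
\begin{equation}\label{kill}
|\widehat\nu(\eta)|\le1+\varepsilon-\frac1{16N}\le1-\frac1{32N}.
\end{equation}
By Lemma \ref{poly} and (P3),
\begin{equation}\label{factor}
u-Q[y_\alpha]u=Q_k[y_\alpha]\Delta_{y_\alpha}^ku=\kappa_\alpha L_\alpha u,\qquad\text{with }\|\kappa_\alpha\|\le cN^{8m}M^k.
\end{equation}
Both $Q[y_\alpha]$ and $\kappa_\alpha$ are carried by points $ah_\alpha$ with $a\le cN^8M$ admissible. By \eqref{mult} and \eqref{pi1}, $\nu$ and $\pi$-almost all $\kappa_\alpha$ are therefore supported in
\begin{equation}\label{supp}
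H\cap\{\|\cdot\|_j\le cN^82^{-\gamma i}\}.
\end{equation}

\emph{Step 4: the product.}
List all these measures, for $i=1,2,\dots$, as $\nu_1,\nu_2,\dots$, repeating each one $32N_i^2$ times. The $i$-th shell contributes at most $32N_i^3$ terms. Let $\Pi_v=\nu_1\cdots\nu_v$, and let $\Pi_0$ be the identity. The product of the norms of any subfamily is at most $\exp(\sum_{i\ge1}1/N_i)\le3$.

The radii in \eqref{supp}, counted with multiplicity, have a sum bounded by a constant $c_0=c_0(m,q)$. Hence $\Pi_v$ is supported in $B_j$, and so are the measures $\Pi_{v-1}\kappa_\alpha$, with $\kappa_\alpha$ associated with $\nu_v$. By the lower bound for $d_j$, the Euclidean radii of the sets \eqref{supp} are summable as well. So $\Pi_v$ converges weakly to a measure $P_j$, and $\Pi_vu\to P_ju$ locally uniformly for smooth $u$. This measure is supported in $B_j$, has mass $1$, and $\|P_j\|\le3$.

By \eqref{kill}, $|\widehat P_j|\le3\cdot2^{-N_i}$ on $\Sigma_{j,i}\setminus U$. Together with \eqref{left} and \eqref{size}, this proves \eqref{decay}. In particular $\widehat P_j$ is integrable, and $P_j$ is a continuous function.

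Finally, $u-P_ju=\sum_v\Pi_{v-1}(u-\nu_vu)$. If $\nu_v$ comes from the $i$-th shell, then \eqref{factor} and the assumption on $g$ give
$$|\Lambda\Pi_{v-1}(u-\nu_vu)(0)|\le cN_i^{8m}\int M^kg\,d\pi.$$
Inequality \eqref{jackson} follows from \eqref{pi2}, since $\sum_iN_i^{8m+3}2^{-\gamma i}\le c$.
\end{proof}

\subsection{Bounds for the kernels}
The next lemma is where the half-space is used. Let $r=1+1/(2q)$.

\begin{lemma}\label{kernel}
There are Borel functions $\varphi_j\ge0$ with compact support, satisfying $\sum_{j\in\Z}\varphi_j\le c$, with the following property. Let $|j'-j|=1$, and let $\kappa$ be supported in $B_j$ with $\|\kappa\|\le1$. Then the kernel $K$ of the operator $DP_{j'}\kappa$ satisfies
\begin{equation}\label{K}
|K|\le c\,\beta_j^{-1}2^{-j}\varphi_j^2,\qquad\|K\|_{L^r}\le c\,\beta_j^{-1}2^{-j/r'}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_1=2c_0+5l+2$, and define
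$$\tilde d_j=\sup_{i\ge0}2^{-i}d_{j+1-i},\qquad\phi_j=\tilde d_j^{\,1/4}\chi_{\{\|\cdot\|_{j+1}\le c_1\}},\qquad\varphi_j(x)=\sum_{a=0}^l\phi_j(x-az).$$
If $\|x\|_{j_1+1}\le c_1$, then $d_{j_1+1+b}(x)\le c_12^{-\gamma b}$ for all $b\in\Z$. For $b<0$ this holds because $d_i\le2$ for every $i$. Hence $\tilde d_j(x)\le c_12^{-\gamma(j-j_1)}$. Given finitely many $j$ with $\phi_j(x)\ne0$, apply this with the smallest of them as $j_1$. It follows that $\sum_j\phi_j\le c$, and so $\sum_j\varphi_j\le c$.

\emph{The pointwise bound.}
Let $K_0$ be the kernel of $P_{j'}\kappa$. Then $K=\Delta_{-z}^lK_0$, $|\widehat K|=\Theta|\widehat K_0|$ and $|\widehat K_0|\le|\widehat P_{j'}|\le3$. Both $K_0$ and $K$ are continuous and vanish outside $H$. Consequently,
$$K_0(0)=K(0)=0.$$
Fourier inversion thus gives $|K_0(x)|\le\int|\widehat P_{j'}||1-e(x\cdot\xi)|\,d\xi$, and the same bound for $K$ with an extra factor $\Theta$ in the integrand. By the Cauchy-Schwarz inequality, \eqref{decay} and \eqref{size},
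\begin{align*}
\int_{\Sigma_{j',i}}|\widehat P_{j'}||1-e(x\cdot\xi)|\,d\xi&\le c\big(2^{-j}2^{-i^2/2}\big)^{\frac12}\big(|\Gamma_{j'-i}|\,d_{j'-i}(x)\big)^{\frac12}\\
&\le c\,2^{-j}2^{i-i^2/4}\,\tilde d_j(x)^{\frac12}.
\end{align*}
By \eqref{s1} and \eqref{size},
\begin{equation}\label{theta}
\Theta\le c\,2^{(m+1)i}\beta_j^{-1}\qquad\text{on $\Sigma_{j',i}$.}
\end{equation}
Summing over $i$, we get
\begin{equation}\label{two}
|K_0|\le c\,2^{-j}\tilde d_j^{\,1/2},\qquad|K|\le c\,\beta_j^{-1}2^{-j}\tilde d_j^{\,1/2}.
\end{equation}
Note that $K_0$ is supported in $\{\|\cdot\|_{j+1}\le2c_0\}$.

Suppose first that $\Theta\ge1$ at some point of $\Gamma_j$. Then $\beta_j\le c$ by \eqref{size}, and the pointwise bound in \eqref{K} follows from the first inequality in \eqref{two}.

Otherwise, $l\ge1$ and $|1-e(z\cdot\xi)|<1$ on $\Gamma_j$. If $b\ge0$ and $\xi\in\Gamma_{j+b}$, then \eqref{sum} and \eqref{nest} show that $M\xi\in\Gamma_j$ for all integers $1\le M\le2^{2\gamma b}$. By (P2), $|1-e(z\c\cdot\xi)|\le5\cdot2^{-2\gamma b}$. Thus $\|z\|_{j+1}\le\|z\|_j\le5$, and $K$ is supported in $\{\|\cdot\|_{j+1}\le c_1\}$. The pointwise bound now follows from the second inequality in \eqref{two}.

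\emph{The integral bound.}
We have $\|K_0\|_{L^1}\le3$ and $\|K_0\|_{L^\infty}\le c2^{-j}$. This settles the case $l=0$, where $\beta_j\le c$. For $l\ge1$ we use Marchaud's argument \cite[Chapter 2]{DL}. Let $\theta=\beta_j^{-1/l}$, and let $N\ge0$ be the least integer with $2^N\theta\ge1$. For integers $b\ge1$ and $0\le a\le N$, set
$$Y_b(a)=2^{j/r'}\|\Delta^b_{-2^az}K_0\|_{L^r}.$$
Then $Y_b(a)\le c_b$, where $c_b$ also depends on $b$. By \eqref{decay} and \eqref{theta}, $\|\Delta^b_{-2^az}K_0\|_{L^\infty}\le c_b(2^a\theta)^b2^{-j}$, whence $Y_b(a)\le c_b(2^a\theta)^{b/r'}$. In particular,
\begin{equation}\label{Y}
Y_b(a)\le c_b(2^a\theta)^{l+\frac12}
\end{equation}
for $b=\lceil(l+1)r'\rceil$. The polynomial $(\zeta-1)^b-2^{-b}(\zeta^2-1)^b$ is divisible by $(\zeta-1)^{b+1}$. Therefore $Y_b(a)\le2^{-b}Y_b(a+1)+c_bY_{b+1}(a)$ for $a<N$, and iteration gives
$$Y_b(a)\le c_b(2^a\theta)^b+c_b\sum_{a'=a}^{N-1}2^{-b(a'-a)}Y_{b+1}(a').$$
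By downward induction, \eqref{Y} holds for $b=l+1$. One more application, with $b=l$, yields $Y_l(0)\le c\theta^l=c/\beta_j$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, Part (i)}
By homogeneity, it suffices to show that $\|Du\|_{L^\infty}\le cT$ if $J(u)\le1$ and $Du$ decays.

First, let $u$ be any smooth function with $J(u)\le1$. Define $g_j(\alpha)$ by
$$A_\alpha(g_j(\alpha))=2^{-j}\int_{\rn}A_\alpha(|L_\alpha u|)\,\varphi_j\,dx.$$
Since $\sum_j\varphi_j\le c$,
\begin{equation}\label{total}
\sum_j2^jI(g_j)\le c.
\end{equation}
With $j'$, $\kappa$ and $K$ as in Lemma \ref{kernel}, we claim that
\begin{equation}\label{pair}
|DP_{j'}\kappa L_\alpha u(0)|\le c\,\beta_j^{-1}g_j(\alpha).
\end{equation}
If $g_j(\alpha)=0$, then $L_\alpha u=0$ a.e. in $\{\varphi_j>0\}$, and the claim is clear. Otherwise, let $f=|L_\alpha u|/g_j(\alpha)$. By \eqref{growth}, $\int\min\{f,f^q\}\varphi_j\,dx\le2^j$. By \eqref{K}, a small constant multiple $G$ of $\beta_j2^j|K|$ satisfies $G\le\min\{1,\varphi_j^2\}$ and $\int G^r\le2^j$. Considering separately the cases $f\le G^{1/(2q)}$, $G^{1/(2q)}<f<1$ and $f\ge1$, we see that
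$$Gf\le G^r+G^{1/2}\min\{f,f^q\}.$$
Thus $\int Gf\le2^{j+1}$, and \eqref{pair} follows.

From \eqref{pair} and \eqref{jackson}, applied with $\Lambda=c^{-1}\beta_jDP_{j'}$, we deduce that
$$|DP_{j'}(u-P_ju)(0)|\le c\,\frac{t_j}{\beta_j}\Big(1+\frac{I(g_j)}{\lambda_j}\Big)=c\,\big(\tau_j+T2^jI(g_j)\big).$$
Let $w=Du$, and observe that
$$P_ju-P_{j+1}u=P_j(u-P_{j+1}u)-P_{j+1}(u-P_ju).$$
Hence, by \eqref{s1} and \eqref{total}, $\sum_j|P_jw(0)-P_{j+1}w(0)|\le cT$. As $j\to-\infty$ the supports $B_j$ shrink to the origin, so that $P_jw(0)\to w(0)$. By translation invariance,
\begin{equation}\label{unif}
\|w-P_jw\|_{L^\infty}\le cT\qquad\text{for every $j\in\Z$.}
\end{equation}
The functions $P_j$ are bounded, have compact support and do not depend on $u$. Therefore \eqref{unif} extends by mollification to every $u\in L^1_{\rm loc}(\rn)$ with $J(u)\le1$.

Assume now, in addition, that $w$ decays. Since $S<\infty$, the measure $\mu$ is not zero. By (P3), Jensen's inequality and Fatou's lemma, there is $\alpha$ such that $\int A_\alpha(|\Delta_h^ku|)\,dx<\infty$, with $h=h_\alpha$ and $k=k_\alpha$. By \eqref{growth}, $\Delta_h^kw\in L^1+L^q$. Since $\|P_j\|_{L^1}\le3$ and $\|P_j\|_{L^\infty}\le c2^{-j}$,
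$$\lim_{j\to\infty}\|P_j\Delta_h^kw\|_{L^\infty}=0.$$
The set $\{|w|>T\}$ has finite measure. So, for a.e. $x$, it contains only finitely many of the points $x+Nh$ with $N\in\N$. Choose $N=N(x)$ such that $|w(x+aNh)|\le T$ for $a=1,\dots,k$. Then, by \eqref{unif} and (P3),
$$|w(x)|\le|\Delta_{Nh}^kw(x)|+2^kT\le N^k\|P_j\Delta_h^kw\|_{L^\infty}+cT$$
for a.e. $x$ and every $j$. Letting $j\to\infty$, and then $T\to S$, completes the proof. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $\sigma_1(z)\le C\omega(|z|)$, then Part (i) gives $\|\Delta_zu\|_{L^\infty}\le cC\omega(|z|)|u|_J$ for $u\in V_d^J(\rn)$ and all $z\ne0$. The mollifications of $u$ then converge uniformly to a representative in $\mathcal C^{\omega(\cdot)}(\rn)$, with the required bound. The converse follows from Part (ii), whose trial functions belong to $V^J_d(\rn)$.
\end{proof}

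\begin{proof}[Proof of Corollary \ref{cor2}]
Let $G=\Theta\psi^{-1/p}$. By \eqref{W}, $W(\rho,t)=(t/G^*(1/\rho))^p$, with the left-continuous version of $G^*$. By the duality between $\ell^p$ and $\ell^{p'}$, the number $S$ is the $\ell^{p'}$-norm of the sequence $2^{-j/p}G^*(2^{-j})$. This norm is equivalent to $\|G\|_{L^{p,p'}}$, which proves the first assertion.

Let $p>1$ and let $\omega$ be as in the statement. For $r>0$, the function $\min\{1,r|\xi|\}$ is equivalent, up to constants depending on $n$, both to the supremum and to the mean value of $|1-e(z\cdot\xi)|$ over $|z|\le r$. By Minkowski's inequality in $L^{p,p'}$, the quantity $\sup_{0<|z|\le r}\sigma_1(z)$ is thus equivalent to $\omega(r)$. The latter is finite if and only if \eqref{crit} holds, and in that case it tends to $0$ with $r$, by dominated convergence. The conclusion follows from Corollary \ref{cor1}.
\end{proof}

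\end{document}
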